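\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ntr}{\overline{\operatorname{tr}}\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Sparse MIMO radar with almost a single logarithm}
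\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the restricted isometry property (RIP) of a MIMO radar with $N_T$ transmitters, $N_R$ receivers and random pulses of length $N_t$. Dorsch and Rauhut proved that $N_t\gtrsim s\log^2(s)\log^2(N)$, where $N=N_TN_RN_t^2$, suffices for the RIP of order $s$. We show that $N_t\gtrsim sL\log^{21}(eL)$ suffices, where $L=\log(eN_TN_t)$. Since $N_t\gtrsim sL$ is necessary, this is optimal up to iterated logarithms. For Gaussian pulses we prove that one iterated logarithm cannot be avoided: the RIP requires $N_t\gtrsim s\log(N_t)\log\log(N_t)$. With one transmitter and one receiver, our result improves the bound of Krahmer, Mendelson and Rauhut for random Gabor synthesis matrices. We also obtain uniform recovery of all target scenes with balanced support. The proof combines a chaining estimate, a moment bound for random sums of time-frequency shifts, and the Bogolyubov--Ruzsa lemma.
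\end{abstract}

\section{Introduction}
A multiple-input multiple-output (MIMO) radar probes a scene with several waveforms at once and collects the echoes with an array of receivers. After discretization, the echoes depend linearly on the reflectivities in an angle-delay-Doppler grid. There are far more grid points than samples, but only a few of them carry a target. This makes the reconstruction a problem of compressed sensing \cite{FR}.

Strohmer and Friedlander \cite{SF} analyzed such a system with random pulses and randomly placed targets. Dorsch and Rauhut \cite{DR} proved the RIP for the same model, which gives recovery of all sparse scenes from one draw of the pulses. Their sufficient pulse length contains four logarithmic factors, and their lower bound contains one. We close this gap up to iterated logarithms.

\subsection{The MIMO radar model}
We work with the discrete model of \cite{DR}. The transmitters emit pulses $\bs_1,\dots,\bs_{N_T}\in\C^{N_t}$. Cyclic shifts and modulations are given by
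\[
 [T_\tau v]_k=v_{k-\tau},\qquad [M_fv]_k=e^{2\pi\imath f(k-1)/N_t}v_k .
\]
The grid $[N_TN_R]\times[N_t]\times[N_t]$ has $N=N_TN_RN_t^2$ points $(\beta,\tau,f)$, and the measurement matrix $A\in\C^{N_RN_t\times N}$ has the columns
\begin{equation}\label{eq:columns}
 A_{(\beta,\tau,f)}=\big(e^{2\pi\imath\beta(j-1)/N_R}\big)_{j\in[N_R]}\otimes
 \sum_{i=1}^{N_T}e^{2\pi\imath\beta(i-1)/(N_TN_R)}M_fT_\tau\bs_i .
\end{equation}
We put $\At=(N_TN_RN_t)^{-1/2}A$. The residue of $\beta$ modulo $N_R$ divides the grid into $N_R$ \emph{angle classes}. Columns from different classes are orthogonal.

\subsection{The restricted isometry property and earlier bounds}
The restricted isometry constant $\delta_s(\At)$ is the supremum of $|\|\At x\|_2^2-1|$ over all $s$-sparse unit vectors $x$. By \cite[Thm.~2]{DR}, one has $\delta_s(\At)<\delta$ with probability at least $1-\varepsilon$ if
\begin{equation}\label{eq:DR}
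 N_t\gtrsim \delta^{-2}s\max\{\log^2(eN)\log^2(s),\log(1/\varepsilon)\}.
\end{equation}
For $N_T=N_R=1$ the matrix is a Gabor synthesis matrix with a random window. In that case \eqref{eq:DR} is due to Krahmer, Mendelson and Rauhut \cite{KMR}, who improved on \cite{PRT}. Their result has been extended to heavier tails \cite{DSUW}. To our knowledge its logarithmic factors have not been reduced, either for Gabor matrices or for the radar model. A single logarithm is known to suffice for the recovery of one fixed vector from Gabor measurements \cite{PR}.

More is known for other structured matrices. For randomly subsampled Fourier and Hadamard matrices with $N$ columns, Haviv and Regev \cite{HR} showed that about $s\log^2(s)\log(N)$ rows suffice at fixed distortion. Burstein, Iosevich and Krause \cite{BIK} recently reached $s\log(2s)\log(2eN/s)$, which matches the lower bound for Hadamard matrices \cite{BLLMR}. Improved recovery guarantees for subsampled convolutions appear in \cite{MRW}. These results do not cover \eqref{eq:columns}, where no rows are sampled and the operators $M_fT_\tau$ do not commute.

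\subsection{A nearly sharp RIP result}
Throughout the paper
\[
 L=\log(eN_TN_t).
\]
A Steinhaus vector has independent entries that are uniform on the unit circle, and a Rademacher vector has independent uniform signs.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\bs_1,\dots,\bs_{N_T}$ be independent standard complex Gaussian vectors, independent Steinhaus vectors, or independent Rademacher vectors. Let $\delta,\varepsilon\in(0,1)$ and $\ell=\log(eL/\delta)$. If
\begin{equation}\label{eq:main}
 N_t\ge C\,\frac{s}{\delta^2}\max\Big\{L\min\{\ell^{21},\,\ell^2\log(eN_t)\},\ \log(1/\varepsilon)\Big\},
\end{equation}
then $\delta_s(\At)<\delta$ with probability at least $1-\varepsilon$.
\end{theorem}

For fixed $\delta$, the factor $\log^2(eN)\log^2(s)$ in \eqref{eq:DR} is thus replaced by $L^{1+o(1)}$, and the number of receivers no longer enters. In particular, an $n\times n^2$ random Gabor matrix has the RIP of order $cn/(\log n\,(\log\log n)^{21})$, compared with $cn/\log^4n$ in \cite{KMR}.

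\subsubsection*{Lower bounds}
Part (a) below is the argument of \cite[Sec.~1.3]{DR} applied to a whole angle class. Part (b) shows that the usual scaling of compressed sensing fails for Gaussian pulses.

\begin{theorem}\label{thm:lower}
(a) For arbitrary pulses, $\delta_{2s}(\At)\le1/2$ implies $N_t\gtrsim sL$.

(b) Let the pulses be independent standard complex Gaussian vectors and let $N_t$ be sufficiently large. With probability at least $1-e^{-\sqrt{N_t}/8}$, every $s$ with $\delta_s(\At)\le1$ satisfies
\[
 N_t\gtrsim s\log(N_t)\log\log(N_t).
\]
\end{theorem}

\begin{remark}
For Gaussian pulses and $N_T$ polynomial in $N_t$, the correct power of $\log\log N_t$ therefore lies between $1$ and $21$. We do not determine it, and we have not optimized the exponent $21$. Condition \eqref{eq:main} contains powers of $\log(1/\delta)$, so \eqref{eq:DR} can remain preferable when $\delta$ tends to zero quickly with the dimension.
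\end{remark}

\subsection{Uniform recovery for balanced support sets}
Following \cite{DR}, we say that a subset $S$ of the grid has \emph{balancedness at most $\eta$} if each angle class contains at most $\eta|S|/N_R$ of its points. In \cite[Thm.~8]{DR}, one fixed scene with such a support and with random phases is recovered from $N_RN_t\gtrsim\eta s\log^3(N/\varepsilon)$ measurements. Theorem~\ref{thm:main} gives recovery of all these scenes at once, for arbitrary phases and with asymptotically fewer measurements.

\begin{corollary}\label{cor:balanced}
Let the pulses be as in Theorem~\ref{thm:main}, let $1\le\eta\le N_R$, and suppose that
\[
 N_RN_t\ge C\eta s\max\{L\log^{21}(eL),\log(1/\varepsilon)\}.
\]
With probability at least $1-\varepsilon$ the following holds for all $x\in\C^N$, all sets $S$ of size $s$ and balancedness at most $\eta$, and all $y,\varrho$ with $\|\At x-y\|_2\le\varrho$. Every minimizer $x^\#$ of $\|z\|_1$ subject to $\|\At z-y\|_2\le\varrho$ satisfies
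\[
 \|x^\#-x\|_1\lesssim\|x_{S^c}\|_1+\sqrt s\,\varrho,\qquad
 \|x^\#-x\|_2\lesssim\sqrt{\frac{N_R}{\eta s}}\,\big(\|x_{S^c}\|_1+\sqrt s\,\varrho\big).
\]
\end{corollary}

\subsection*{Outline}
Section~\ref{sec:rip} derives the results above from two propositions. The first, proved in Section~\ref{sec:chaos}, bounds the relevant chaos process by a functional in which the scales are added in square. The second, proved in Section~\ref{sec:complexity}, estimates this functional. There we split each coefficient vector according to its additive energy. On the part of small energy, the noncommutative Khintchine inequality holds without its logarithm. The part of large energy is supported on coset progressions, which are few in $\Z_{N_t}^2$. Appendix~\ref{app:moments} contains the moment calculation, and Appendix~\ref{app:tools} lists the standard probabilistic facts (P1)--(P4) that we use.

\subsection*{Notation}
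We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{S_q}$ for the operator, Frobenius and Schatten norms. Distances between matrices are taken in the operator norm. The constants $c,C$ and those implied by $\lesssim$ are absolute. We abbreviate
\[
 n=N_t,\qquad d=N_Tn,\qquad G=\Z_n^2,\qquad \Omega=[N_T]\times G,
\]
so that $\log|\Omega|\le2L$. We put $\ntr=n^{-1}\tr$, and $\tn{Y}_q=(n^{-1}\E\|Y\|_{S_q}^q)^{1/q}$ for a random matrix $Y$ with $n$ rows. A \emph{measure} is a nonnegative vector of total mass at most one.

For $\lambda=(\tau,f)\in G$ let $\pi_\lambda=M_fT_\tau$. These unitaries form an orthogonal basis of $\C^{n\times n}$. Up to unimodular factors, $\pi_\lambda\pi_\nu$ equals $\pi_{\lambda+\nu}$ and $\pi_\lambda^*$ equals $\pi_{-\lambda}$. Moreover $\pi_\lambda\pi_\nu\pi_\lambda^*=\chi(\lambda,\nu)\pi_\nu$, where $\chi$ is a bicharacter and $\chi(\cdot,\nu)$ runs through all characters of $G$. We use the Fourier transform $\widehat\mu(\nu)=\sum_\lambda\mu_\lambda\chi(\lambda,\nu)$.

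\section{Uniform recovery via the RIP}\label{sec:rip}

\subsection{Reformulation as a chaos process}
As in \cite{KMR,DR}, we let the scene act on the pulses. For $\omega=(k,\lambda)\in\Omega$ let $B_\omega\in\C^{n\times d}$ be the row of $N_T$ square blocks whose $k$th block is $\pi_\lambda$ and whose other blocks vanish. For $x\in\C^\Omega$ put $V_x=\sum_\omega x_\omega B_\omega$. Then $\|V_x\|\le\|x\|_1$ and $\|V_x\|_F^2=n\|x\|_2^2$. For $1\le R\le\sqrt n$ let
\[
 \BB=\{V_x:\|x\|_1\le1\},\qquad \VV_R=\{V\in\BB:\|V\|_F=R\},\qquad
 Z(g)=\sup_{V\in\VV_R}\big|\|Vg\|_2-R\big| .
\]
The function $Z$ is $1$-Lipschitz on $\C^d$.

Let $\bs\in\C^d$ be the concatenation of the pulses. For $\vartheta\in[0,1]$ define a unitary $U_\vartheta$ on $\C^d$ blockwise by
\[
 (U_\vartheta\bs)_k=N_T^{-1/2}\sum_{i=1}^{N_T}e^{2\pi\imath(k-1+\vartheta)(i-1)/N_T}\bs_i,\qquad k\in[N_T].
\]
Write $\beta=r+N_R(k-1)$ with $r\in[N_R]$. By \eqref{eq:columns},
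\begin{equation}\label{eq:class}
 \At_{(\beta,\lambda)}=u_r\otimes n^{-1/2}B_{(k,\lambda)}U_{r/N_R}\bs ,
\end{equation}
where $u_1,\dots,u_{N_R}$ are orthonormal. Hence $\delta_s(\At)$ is the largest of the restricted isometry constants of the angle classes. If $x\in\C^\Omega$ is an $s$-sparse unit vector, then $V_{x/\sqrt s}\in\VV_R$ for $R=\sqrt{n/s}$. With this value of $R$,
\begin{equation}\label{eq:delta}
 \delta_s(\At)\le 2Z^*/R+(Z^*/R)^2,\qquad Z^*=\sup_{\vartheta\in[0,1]}Z(U_\vartheta\bs).
\end{equation}

We measure the size of a set $\VV\subset\C^{n\times d}$ by
\[
 \gamma(\VV)=\inf\ \sup_{V\in\VV}\Big(\sum_{l\ge0}2^l\dist(V,\NN_l)^2\Big)^{1/2},
\]
where the infimum is over sequences of finite sets with $\NN_0=\{0\}$ and $\log|\NN_l|\le2^l$. This is a version of Talagrand's functional $\gamma_{2,2}$ \cite{Tal}. It is monotone and homogeneous, and it dominates $\sup_{V\in\VV}\|V\|$. Suppose that sets with $\log|\NN_l|\lesssim2^l$ give the value $b$ for the supremum above. Shifting the index by a constant then shows $\gamma(\VV)\lesssim b+\sup_{V\in\VV}\|V\|$. In particular, $\gamma(\VV+\VV')\lesssim\gamma(\VV)+\gamma(\VV')$.

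\begin{proposition}\label{prop:chaos}
Let $g\in\C^d$ be a standard complex Gaussian vector. If $\gamma(\VV_R)+\sqrt L\le\Gamma\le R$, then $\E Z(g)\lesssim\Gamma\log(eRL)$.
\end{proposition}

\begin{proposition}\label{prop:complexity}
We have $\gamma(\VV_R)^2\lesssim L\min\{\log^{19}(eRL),\log(en)\}$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}
First let the pulses be Gaussian. Put $\psi(u)=\min\{u^{21},u^2\log(en)\}$ and define $t$ by $R^2=n/s=t\delta^{-2}L\psi(\ell)$. By \eqref{eq:main} we have $t\ge C$. Since $\log(eRL)\lesssim\ell\log(et)$,
\[
 \frac{L\,\psi(\log(eRL))}{R^2}\lesssim\delta^2\,\frac{\log^{21}(et)}{t}.
\]
Fix a small constant $c>0$. If $C$ is large enough, Proposition~\ref{prop:complexity} shows that $\Gamma=\gamma(\VV_R)+\sqrt L$ is at most $R$, and Proposition~\ref{prop:chaos} gives $\E Z(g)\le c\delta R$.

Each $U_\vartheta\bs$ is standard Gaussian, and $\|U_\vartheta-U_{\vartheta'}\|\le2\pi|\vartheta-\vartheta'|$. Restricting $\vartheta$ to multiples of $1/d$ therefore changes $Z^*$ by at most $2\pi\|\bs\|_2/d$. Concentration (P1) and a union bound give $\E Z^*\le\E Z(g)+O(\sqrt L)$. Moreover $Z^*$ is $1$-Lipschitz in $\bs$. For $q=1+\log(1/\varepsilon)$ and large $C$ we obtain
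\[
 \|Z^*\|_{L_{2q}}\le c\delta R+O(\sqrt L+\sqrt q)\le2c\delta R .
\]
If $c$ is small, \eqref{eq:delta} yields $\|\delta_s(\At)\|_{L_q}\le\delta/(e\pi)$.

For the other two distributions, note that $\delta_s(\At)=\sup_E|\bs^*E\bs-\tr E|$ for a deterministic family of Hermitian matrices $E$. Given a standard Gaussian vector $g$, let $\zeta_a=g_a/|g_a|$ in the Steinhaus case and $\zeta_a=\operatorname{sgn}\re g_a$ in the Rademacher case. Then
\[
 \E[g^*Eg-\tr E\mid\zeta]=c_0(\zeta^*E\zeta-\tr E),
\]
with $c_0=\pi/4$ and $c_0=1/\pi$, respectively. By Jensen's inequality, $\|\delta_s(\At)\|_{L_q}\le\delta/e$ in all three cases. Markov's inequality gives $\P(\delta_s(\At)\ge\delta)\le e^{-q}\le\varepsilon$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
(a) By \eqref{eq:class}, one angle class acts as an $n\times N_Tn^2$ matrix with $\delta_{2s}\le1/2$. In particular $2s\le n$. This matrix is $\ell_1$-instance optimal of order $s$ by \cite[Thm.~6.12]{FR}. Hence \cite[Thm.~11.6]{FR} gives $n\gtrsim s\log(eN_Tn^2/s)\ge sL$.

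(b) Fix $\beta$ and the zero delay. The corresponding columns act as $n^{-1/2}M_fg$, $f\in[n]$, for a standard Gaussian vector $g\in\C^n$. The events $|g_a|^2\ge\frac12\log n$ are independent and have probability $n^{-1/2}$. By Chernoff's bound, at least $\sqrt n/2$ of them occur with probability at least $1-e^{-\sqrt n/8}$. Assume that this is the case, and that $\delta_s(\At)\le1$.

Put $k=\min\{s,\lfloor n/\sqrt{\log n}\rfloor\}$ and $r=\lfloor\log_6(n/k)\rfloor$. For large $n$ we have $\log\log n\lesssim r\le\sqrt n/2$. Choose distinct $a_1,\dots,a_r$ with $|g_{a_j}|^2\ge\frac12\log n$, and cut the unit circle into six equal arcs. Since $n6^{-r}\ge k$, there is a set $F$ of $k$ frequencies such that, for each $j$, all points $e^{2\pi\imath f(a_j-1)/n}$ with $f\in F$ lie in one arc. Their sum has modulus at least $k\cos(\pi/6)$. Testing with $x=k^{-1/2}1_F$ gives
\[
 2\ge\|\At x\|_2^2\ge\frac{3k}{8n}\,r\log n .
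\]
Thus $k\lesssim n/(\log n\log\log n)$. For large $n$ this forces $k=s$. \qed

\subsection{Proof of Corollary \ref{cor:balanced}}
Let $k=\lfloor\eta s/N_R\rfloor\le s$. We may assume $k\ge1$, since otherwise no set $S$ qualifies. By Theorem~\ref{thm:main}, $\delta_{2k}(\At)\le1/2$ with probability at least $1-\varepsilon$. On this event \cite[Thm.~6.13]{FR} gives an absolute constant $\rho<1$ such that
\begin{equation}\label{eq:nsp}
 \|u_I\|_2\le\rho k^{-1/2}\|u_{I^c}\|_1+C\|\At u\|_2\qquad\text{for all $u$ and all $|I|\le k$.}
\end{equation}
Let $v=x^\#-x$, and let $v^r$ and $S_r$ be the parts of $v$ and $S$ in the $r$th angle class. Orthogonality gives $\sum_r\|\At v^r\|_2^2\le4\varrho^2$. Apply \eqref{eq:nsp} to $u=v^r$ and $I=S_r$, multiply by $|S_r|^{1/2}$, and sum over $r$. This gives $\|v_S\|_1\le\rho\|v_{S^c}\|_1+2C\sqrt s\varrho$. Minimality of $x^\#$ implies $\|v_{S^c}\|_1\le\|v_S\|_1+2\|x_{S^c}\|_1$, and the $\ell_1$-bound follows.

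Now let $I$ index the $k$ largest entries of $v^r$. Then \eqref{eq:nsp} gives $\|v^r\|_2\le2k^{-1/2}\|v^r\|_1+C\|\At v^r\|_2$. Hence $\|v\|_2\le2k^{-1/2}\|v\|_1+2C\varrho$, which yields the $\ell_2$-bound. \qed

\section{The chaos estimate}\label{sec:chaos}

\subsection{A triangular Gaussian sum}
The next lemma is what allows us to add the scales in square. Its first step is the dyadic decomposition from the Rademacher--Menshov inequality.

\begin{lemma}\label{lem:triangle}
Let $J+1\ge2$ be a power of two. Let $\mathcal T$ be a finite set of sequences $(V_l,\Delta_l,y_l)_{l=0}^J$ with $V_l\in\BB$, $\Delta_l>0$ and $y_l\in\C^n$. Suppose that for each $l$ there are at most $\exp(C2^l)$ distinct initial segments ending at index $l$. Suppose also that in each sequence the $y_l$ are pairwise orthogonal and
\[
 \sum_l\|y_l\|_2^2\lesssim1,\qquad \|V_k-V_l\|\le\Delta_l\quad(k\ge l),\qquad\sum_l2^l\Delta_l^2\lesssim\Gamma^2 .
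\]
Then
\[
 \E\max_{\mathcal T}\ \re\sum_l\langle y_l,(V_J-V_l)g\rangle\lesssim(\Gamma+\sqrt L)\log(J+1).
\]
\end{lemma}

\begin{proof}
The sum equals $\sum_{l<k}\langle y_l,(V_k-V_{k-1})g\rangle$. For each pair $l<k$, exactly one dyadic subinterval of $\{0,\dots,J\}$ contains $l$ in its left half and $k$ in its right half. There are $\log_2(J+1)$ possible lengths, so it suffices to bound the contribution of one length by $O(\Gamma+\sqrt L)$.

List the intervals of this length from left to right. Let $b_i$ and $c_i$ be the last points of the left and right half of the $i$th interval, and let $z_i$ be the sum of the $y_l$ over its left half. Then $b_1<c_1<b_2<\dots$, the last $c_i$ is $J$, and $\sum_i\|z_i\|_2^2\lesssim1$. The contribution is
\[
 \sum_iX_i(g),\qquad X_i(g)=\re\langle z_i,(V_{c_i}-V_{b_i})g\rangle .
\]
We view initial segments as nodes of a tree. A node $v'$ at level $c_i$ determines $X_i$, which we then write as $X_i^{v'}$. Define numbers $F(v)$ backwards from $F=0$ at level $J$. For $v$ at level $b_i$ put
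\[
 W_v(g)=\max_{v'}\big(X_i^{v'}(g)+F(v')\big),\qquad F(v)=\E W_v(g),
\]
where $v'$ ranges over the descendants of $v$ at level $c_i$. For $v'$ at level $c_i<J$, let $F(v')$ be the largest value of $F$ among its descendants at level $b_{i+1}$. Let $F_*$ be the largest value of $F$ at level $b_1$.

The function $W_v$ has Lipschitz constant at most $\|z_i\|_2\Delta_{b_i}$, a number determined by $v$. By (P1) and (P4) there is a random variable $\xi\ge0$ with $\E\xi\lesssim1$ such that
\[
 W_v(g)\le F(v)+\xi\,2^{b_i/2}\Delta_{b_i}\|z_i\|_2
\]
for all $i$ and all $v$ at level $b_i$. Telescoping and the Cauchy--Schwarz inequality give $\sum_iX_i(g)\le F_*+O(\xi\Gamma)$ for every sequence in $\mathcal T$. It remains to prove $F_*\lesssim\Gamma+\sqrt L$.

Take independent copies $g_1,g_2,\dots$ of $g$ and construct a random sequence in $\mathcal T$ as follows. Start at a node attaining $F_*$. From a node $v$ at level $b_i$, move to a maximizer $v_i'$ in $W_v(g_i)$. From $v'_i$, move to a descendant at level $b_{i+1}$ attaining $F(v'_i)$. Break ties by a fixed order. The node at level $b_i$ is independent of $g_i$, so $\E\langle z_i,V_{b_i}g_i\rangle=0$ and
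\begin{equation}\label{eq:Fstar}
 F_*=\E\sum_iX_i(g_i)=\E\,\re\sum_i\langle z_i,V_Jg_i\rangle+\E\,\re\sum_i\langle z_i,(V_{c_i}-V_J)g_i\rangle .
\end{equation}
Since $V_J\in\BB$, the first term is at most $\E\max_{\omega\in\Omega}|\sum_i\langle z_i,B_\omega g_i\rangle|$. Each of these sums is a martingale with conditionally Gaussian increments and total conditional variance $O(1)$. It is therefore subgaussian with an absolute constant, and the first term is $O(\sqrt L)$.

Given $v'_i$, the whole sequence is a function of $g_{i+1},g_{i+2},\dots$. In the second term of \eqref{eq:Fstar} we may thus replace $g_i$ by $\bar g_i=\E[g_i\mid v'_i]$. For any event $D$, Jensen's inequality for exponential moments gives $\|\E[g_i\mid D]\|_2^2\le\log(1/\P(D))$. As $v'_i$ takes at most $\exp(C2^{c_i})$ values,
\[
 \P\big(\|\bar g_i\|_2^2>u2^{c_i}\big)\le\exp\big((C-u)2^{c_i}\big).
\]
Hence $\xi'=\max_i2^{-c_i/2}\|\bar g_i\|_2$ satisfies $\E\xi'\lesssim1$. The second term is at most $\E\big[\xi'\sum_i\|z_i\|_22^{c_i/2}\Delta_{c_i}\big]\lesssim\Gamma$.
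\end{proof}

\subsection{Proof of Proposition \ref{prop:chaos}}
Take nearly optimal sets $\NN_l$ for $\gamma(\VV_R)$. Replace each of their points by a nearest point of $\BB$, and pass to cumulative unions. For $V\in\VV_R$ let $V_l$ be a nearest point of the $l$th set. Let $\Delta_l$ be $2\|V-V_l\|$ rounded up to a positive multiple of $2^{-l}$. Then $\Delta_l$ is nonincreasing, $\|V_k-V_l\|\le\Delta_l$ for $k\ge l$, and $\sum_l2^l\Delta_l^2\lesssim\Gamma^2$. The \emph{label} $(V_k,\Delta_k)_{k\le l}$ at level $l$ takes at most $\exp(C2^l)$ values.

Choose the integer $m\ge0$ with $2^m\le R^2/\Gamma^2<2^{m+1}$. Let $J+1$ be the smallest power of two with $2^J\ge2d$. Then $m\le J\lesssim L$.

\subsubsection*{Splitting the output space}
Define mutually orthogonal projections $P_0,\dots,P_{J-m}$ on $\C^n$ recursively. Put $\Pi_j=\Id-\sum_{i<j}P_i$. Within the range of $\Pi_j$, let $P_j$ project onto the span of $2^{j+m}$ leading eigenvectors of $\Pi_jV_jV_j^*\Pi_j$. If that range has smaller dimension, let $P_j=\Pi_j$. With a fixed rule for ties, $P_j$ depends only on the label at level $j$. Also $\sum_jP_j=\Id$.

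For $j\ge1$, the choice of $P_{j-1}$ gives $\|\Pi_jV_{j-1}\|\le2^{-(j-1+m)/2}\|P_{j-1}V_{j-1}\|_F$. Therefore
\[
 \|P_jV\|\le2^{-(j-1+m)/2}\|P_{j-1}V\|_F+2\Delta_{j-1}.
\]
Put $\sigma_j=\|P_jV\|+\Delta_j$. Using $\|P_0V\|\le1$ and $\sum_j\|P_jV\|_F^2=R^2$, we get
\begin{equation}\label{eq:sigma}
 \sum_j2^{j+m}\sigma_j^2\lesssim R^2+2^m\Gamma^2\lesssim R^2 .
\end{equation}
We approximate $V$ by $\widehat V=\sum_jP_jV_{j+m}$. Since $\|V-\widehat V\|_F^2\le\sum_j2^{j+m}\Delta_{j+m}^2\lesssim\Gamma^2$,
\begin{equation}\label{eq:frob}
 \big|\|\widehat V\|_F^2-R^2\big|\lesssim R\Gamma .
\end{equation}

\subsubsection*{The main term}
We have $\widehat V^*\widehat V=\sum_j\sum_{k=j}^{j+m}E_{j,k}$, where
\[
 E_{j,j}=V_j^*P_jV_j,\qquad E_{j,k}=V_k^*P_jV_k-V_{k-1}^*P_jV_{k-1}\quad(k>j).
\]
These matrices have rank at most $2^{j+m+1}$. They satisfy $\|E_{j,j}\|\le\sigma_j^2$ and $\|E_{j,k}\|\le2\sigma_j\Delta_{k-1}$ for $k>j$. The matrix $E_{j,k}$ is determined by $j$ and the label at level $k$. As $2^k\le2^{j+m}$, (P2) and (P4) give a random variable $\xi\ge0$ with $\E\xi\lesssim1$ such that, for all $V,j,k$,
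\[
 |g^*E_{j,k}g-\tr E_{j,k}|\le\xi\,2^{k/2}2^{(j+m)/2}\|E_{j,k}\| .
\]
Sum over $j$ for each fixed value of $k-j$, using \eqref{eq:sigma} and the Cauchy--Schwarz inequality. This yields
\[
 \big|\|\widehat Vg\|_2^2-\|\widehat V\|_F^2\big|\lesssim\xi(2^{-m/2}R^2+mR\Gamma)\lesssim\xi(m+1)R\Gamma .
\]
Together with \eqref{eq:frob} and $|a-R|\le|a^2-R^2|/R$ for $a\ge0$, we obtain
\begin{equation}\label{eq:mainterm}
 \E\sup_V\big|\|\widehat Vg\|_2-R\big|\lesssim(m+1)\Gamma .
\end{equation}

\subsubsection*{The remainder}
Write $(V-\widehat V)g=(V-V_J)g+w$, where $w=\sum_jw_j$ and $w_j=P_j(V_J-V_{j+m})g$. The first summand contributes at most $C\,2^{-J/2}\Gamma\,\E\|g\|_2\lesssim\Gamma$ to the expected supremum.

For each possible $P_j\neq0$, fix a $\frac12$-net of the unit sphere of its range with at most $25^{2^{j+m}}$ points. If $P_j=0$, use the set $\{0\}$. Let $\mathcal T$ consist of all sequences $(V_l,\Delta_l,y_l)_{l\le J}$ of the following kind. The pairs $(V_l,\Delta_l)$ come from some $V\in\VV_R$, and $y_l=0$ for $l<m$. Further $y_{j+m}=t_ju_j$, where $u_j$ is in the net for $P_j$, $t_j$ is a nonnegative multiple of $2^{-j}$, and $\sum_jt_j^2\le5$. This deterministic set satisfies the hypotheses of Lemma~\ref{lem:triangle}.

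If $w\ne0$, choose $u_j$ with $\re\langle u_j,w_j\rangle\ge\|w_j\|_2/2$, and obtain $t_j$ by rounding up $\|w_j\|_2/\|w\|_2$. The resulting sequence belongs to $\mathcal T$, and
\[
 \|w\|_2\le2\re\sum_l\langle y_l,(V_J-V_l)g\rangle .
\]
Lemma~\ref{lem:triangle} gives $\E\sup_V\|w\|_2\lesssim\Gamma\log(eL)$. Combining this with \eqref{eq:mainterm} and $m\le2\log_2R$ completes the proof. \qed

\section{The complexity of the matrix set}\label{sec:complexity}

\subsection{From sampling to chaining}
For a measure $\mu$ on $\Omega$, let $Y_1,Y_2,\dots$ be independent matrices that equal $B_\omega$ with probability $\mu_\omega$ and vanish with the remaining probability. Put $\bar Y_T=T^{-1}\sum_{j\le T}Y_j$. For a set $\MM$ of measures let $V_\MM=\{V_\mu:\mu\in\MM\}$.

The next lemma is a multiscale form of Maurey's empirical method. The idea of charging all scales to one entropy potential appears in \cite{BIK} for scalar measurements, and it parallels Talagrand's treatment of uniformly convex sets \cite{Tal}. We implement it for matrices through Fano's inequality.

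\begin{lemma}\label{lem:entropy}
Let $\MM$ be a compact convex set of measures supported in $\Omega'\subset\Omega$. Let $0<\rho\le1\le K$, and suppose that every $\mu\in\MM$ satisfies $\|\mu\|_\infty\le b$, $\|V_\mu\|\le\rho$ and
\begin{equation}\label{eq:sampling}
 \E\|\bar Y_T-V_\mu\|\le K/\sqrt T\qquad\text{for all }T\ge\rho^{-2}.
\end{equation}
Then $\gamma(V_\MM)^2\lesssim K^2D$, where $D=\log(2+2b|\Omega'|)$.
\end{lemma}

\begin{proof}
Extend each $\mu\in\MM$ to a probability vector by spreading its missing mass uniformly over $|\Omega'|$ new points, which represent the zero matrix. This extension is affine. Let $\Ent(\mu)$ be its Shannon entropy. It lies between $-\log\max\{b,1/|\Omega'|\}$ and $\log(2|\Omega'|)$, so it varies by at most $D$ on $\MM$. Equip $\MM$ with the distance $\|V_\mu-V_\nu\|$ and put
\[
 \epsilon_k=8^{-k}\rho,\qquad\phi_k(\mu)=\max\{\Ent(\nu):\nu\in\MM,\ \|V_\nu-V_\mu\|\le\epsilon_k\}\qquad(k\ge-1).
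\]
For $k\ge1$ let $T_k=\lceil36K^2/\epsilon_k^2\rceil$ and $w_k(\mu)=\lceil T_k(\phi_{k-2}(\mu)-\phi_{k+1}(\mu))\rceil$. Since $\phi_k$ is nonincreasing in $k$, telescoping gives
\begin{equation}\label{eq:budget}
 \sum_{k\ge1}\epsilon_k^2(w_k(\mu)+1)\lesssim K^2D .
\end{equation}

Suppose that $\mu_1,\dots,\mu_M\in\MM$ have mutual distances in $(\epsilon_k,2\epsilon_{k-1}]$ and share the value $w_k(\mu_i)=w$. We claim that $M\le4e^{2w}$. Let $\nu_i$ attain $\phi_{k+1}(\mu_i)$, and let $\bar\nu\in\MM$ be the average of the $\nu_i$. It is within $2\epsilon_{k-1}+\epsilon_{k+1}\le\epsilon_{k-2}$ of every $\mu_i$. Hence
\[
 \Ent(\bar\nu)-\frac1M\sum_i\Ent(\nu_i)\le\frac w{T_k}.
\]
The left side is the mutual information between a uniform index $i$ and one sample from the extension of $\nu_i$. So $T_k$ conditionally independent samples carry information at most $w$ about $i$. On the other hand, the $\nu_i$ have mutual distances larger than $3\epsilon_k/4$. By \eqref{eq:sampling} and Markov's inequality, the matrix $V_{\nu_j}$ nearest to the sample mean identifies $i$ with probability at least $1/2$. Fano's inequality gives $\frac12\log M\le w+\log2$, as claimed.

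We now construct nested partitions, with the single cell $\MM$ at depth $0$. A cell at depth $k-1$ has diameter at most $2\epsilon_{k-1}$. Split it according to the value $w$ of $w_k$. By the claim, each part splits further into at most $4e^{2w}$ cells of diameter at most $2\epsilon_k$. Give a cell at depth $k$ the cost $a_k=3\sum_{i=1}^k(w_i+1)$. Since $\sum_{w\ge0}4e^{2w}e^{-3(w+1)}<1/2$, the sum of $e^{-\text{cost}}$ over all cells of all depths is at most $2$.

Let $\NN_l$ contain one matrix $V_\mu$ from each cell of cost at most $2^l$. Then $|\NN_l|\le2\exp(2^l)$. Fix $\mu$, and let $0=a_0<a_1<\dots$ be the costs of its cells. If $a_k\le2^l<a_{k+1}$, then $\dist(V_\mu,\NN_l)\le2\epsilon_k$. Therefore
\[
 \sum_l2^l\dist(V_\mu,\NN_l)^2\lesssim\sum_{k\ge0}\epsilon_k^2a_{k+1}\lesssim\sum_{k\ge1}\epsilon_k^2(w_k(\mu)+1),
\]
and \eqref{eq:budget} finishes the proof.
\end{proof}

By (P3) with $q=2\log(en)$, condition \eqref{eq:sampling} always holds with $\rho=1$ and $K\lesssim\sqrt{\log(en)}$. Thus the set $\MM(\Omega',b)$ of all measures on $\Omega'$ with entries at most $b$ satisfies
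\begin{equation}\label{eq:generic}
 \gamma(V_{\MM(\Omega',b)})^2\lesssim\log(en)\log(2+2b|\Omega'|).
\end{equation}
The next two subsections each deal with one of these two logarithms. We fix
\[
 p=\lceil2L\rceil,\qquad Q=16R^2p,\qquad\kappa=Q^{-60},
\]
and define the \emph{energy} of a measure $\mu$ on $G$ by
\[
 \EE(\mu)=n\|\mu*\mu\|_2^2=\frac1n\sum_{\nu\in G}|\widehat\mu(\nu)|^4 .
\]
The second expression shows that $\EE^{1/4}$ is the restriction of a norm. A measure $\mu$ on $\Omega$ consists of blocks $\mu^1,\dots,\mu^{N_T}$, which are measures on $G$.

\subsection{Measures of small energy}
The following lemma is proved in Appendix~\ref{app:moments}. Here and below, $\xi_\lambda$ and $\xi_\omega$ are independent standard complex Gaussian variables.

\begin{lemma}\label{lem:moments}
Let $\mu$ be a probability measure on $G$ with $\|\mu\|_\infty\le Q_0/n$ and $\EE(\mu)\le\kappa_0$, where $Q_0\ge1$. For every positive integer $p$ with $16p^7Q_0\kappa_0^{1/4}\le1$,
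\[
 \tn{\textstyle\sum_\lambda\sqrt{\mu_\lambda}\,\xi_\lambda\pi_\lambda}_{2p}\le4 .
\]
\end{lemma}

\begin{lemma}\label{lem:small}
Let $\MM_0$ be the set of measures $\mu$ on $\Omega$ with $\|\mu\|_\infty\le Q/n$ and $\EE(\mu^i)\le\kappa$ for all $i$. Then $\gamma(V_{\MM_0})^2\lesssim L+\log Q$.
\end{lemma}

\begin{proof}
The set $\MM_0$ is compact and convex. Let $\mu\in\MM_0$, $m_i=\|\mu^i\|_1$ and $W_i=\sum_\lambda\mu^i_\lambda\pi_\lambda$. Then $\|W_i\|\le m_i$ and $\|W_i\|^4\le\|W_iW_i^*\|_F^2\le\EE(\mu^i)\le\kappa$. Hence $\|V_\mu\|^2\le\sum_i\|W_i\|^2\le\kappa^{1/4}$. We apply Lemma~\ref{lem:entropy} with $\rho=\kappa^{1/8}$. As $\rho^{-2}=Q^{15}\ge p^6$, it suffices to prove \eqref{eq:sampling} with $K\lesssim1$ for all $T\ge p^6$.

Consider first the Gaussian matrix $X=\sum_\omega\sqrt{\mu_\omega}\xi_\omega B_\omega$. Its blocks $X_i$ are independent, $XX^*=\sum_iX_iX_i^*$, and $\E X_iX_i^*=m_i\Id$. If $m_i\ge p^{-3}$, then Lemma~\ref{lem:moments} applies to $\mu^i/m_i$ with $Q_0=p^3Q$ and $\kappa_0=p^{12}\kappa$, because $16p^{13}Q^{-14}\le1$. It gives $\tn{X_iX_i^*}_p\le16m_i$. Let $I$ be the set of the remaining indices. Wick's formula gives $\E\,\ntr(X_iX_i^*)^p\le p!\,m_i^p$, so by (P3),
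\[
 \tn{\textstyle\sum_{i\in I}X_iX_i^*}_p\le1+Cp^{3/2}\big(\textstyle\sum_{i\in I}m_i^2\big)^{1/2}\lesssim1 .
\]
Altogether $\tn X_{2p}^2=\tn{XX^*}_p\lesssim1$.

We pass to samples by Lindeberg's replacement method. Let $\zeta_j$ be independent Steinhaus variables. The centered matrices $\zeta_jY_j$ and $X$ have the same second moments of real and imaginary parts. Write $X$ as a sum of $T$ independent copies of $T^{-1/2}X$, and replace these one at a time by $T^{-1/2}\zeta_jY_j$. Let $a$ and $a'$ be the $\tn\cdot_{2p}$-norms of the sum before and after one replacement. By Jensen's inequality, the sum of the $T-1$ unchanged terms has norm at most $a$. Expand $a^{2p}$ and $a'^{2p}$ as expected traces. Words containing the exchanged term at most twice have equal expectations. H\"older's inequality for the other words gives
\[
 |a'^{2p}-a^{2p}|\le2\sum_{k=3}^{2p}\binom{2p}k\Big(\frac C{\sqrt T}\Big)^ka^{2p-k}\lesssim p^3T^{-3/2}(1+a^{2p}).
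\]
Over all $T$ steps, $1+a^{2p}$ grows by a factor of at most $\exp(Cp^3T^{-1/2})\lesssim1$. Symmetrization and the contraction principle now yield
\[
 \sqrt T\,\E\|\bar Y_T-V_\mu\|\lesssim\E\big\|T^{-1/2}\textstyle\sum_j\zeta_jY_j\big\|\le n^{1/(2p)}\,\tn{T^{-1/2}\textstyle\sum_j\zeta_jY_j}_{2p}\lesssim1 .\qedhere
\]
\end{proof}

\subsection{Measures of large energy}
We use three results about a finite nonempty subset $S$ of an abelian group and a number $K\ge2$.
\begin{itemize}
\item \emph{Balog--Szemer\'edi--Gowers} (see \cite{TV}). If $a+b=a'+b'$ has at least $|S|^3/K$ solutions in $S$, then some $S'\subset S$ satisfies $|S'|\ge K^{-C}|S|$ and $|S'+S'|\le K^C|S'|$.
\item \emph{Pl\"unnecke--Ruzsa} (see \cite{TV}). If $|S+S|\le K|S|$, then the iterated sumsets satisfy $|jS-kS|\le K^{j+k}|S|$.
\item \emph{Sanders} \cite[Thm.~1.1]{San}. If $|S+S|\le K|S|$, then $2S-2S$ contains a coset progression $M=H+\{\sum_{i\le r}l_iv_i:|l_i|\le L_i\}$, with $H$ a subgroup, such that $r\lesssim\log^6(2K)$ and $|M|\ge\exp(-C\log^6(2K)\log(2\log2K))|S|$.
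\end{itemize}

\begin{lemma}\label{lem:large}
There are a number $h$ with $\log Q\le h\lesssim\log^6(Q)\log\log Q$ and a family $\mathcal P$ of subsets of $G$ with the following properties. We have $\log|\mathcal P|\lesssim\log^6(Q)\log(en)$, and every $P\in\mathcal P$ has at most $e^hn$ elements. For every measure $\mu$ on $G$ with $\|\mu\|_\infty\le Q/n$ and $\EE(\mu)>\kappa$, some $P\in\mathcal P$ satisfies $\mu(P)\ge e^{-h}$.
\end{lemma}

\begin{proof}
Let $S=\{\lambda:\mu_\lambda\ge\kappa/(16n)\}$, so that $|S|\le16n/\kappa$. Young's inequality gives $\EE(\mu1_{S^c})\le n\|\mu1_{S^c}\|_\infty\le\kappa/16$. By the triangle inequality for $\EE^{1/4}$ we get $\EE(\mu1_S)\ge\kappa/16$. Hence $a+b=a'+b'$ has at least $n^3\kappa/(16Q^4)$ solutions in $S$. In particular $Q^{-C}n\le|S|\le Q^Cn$.

The Balog--Szemer\'edi--Gowers theorem gives $S'\subset S$ with $|S'|\ge Q^{-C}n$ and $|S'+S'|\le Q^C|S'|$. Let $M\subset2S'-2S'$ be the progression from Sanders' theorem. Then $|M|\le|S'-M|\le Q^C|S'|$ by the Pl\"unnecke--Ruzsa inequality. Averaging over $t\in S'-M$, we find a translate $P=t+M$ with $|P\cap S'|\ge Q^{-C}|M|$. Thus
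\[
 \mu(P)\ge\frac{\kappa}{16n}Q^{-C}|M|\ge e^{-h}\qquad\text{and}\qquad|P|\le e^hn
\]
for $h=C\log^6(Q)\log\log Q$ with a large constant $C$.

Let $\mathcal P$ consist of all translates of coset progressions in $G$ with $r=\lceil C\log^6Q\rceil$ generators and at most $e^hn$ elements. Every subgroup of $\Z_n^2$ is generated by two elements, and we may take the $L_i$ in $\{0,\dots,n\}$. Therefore $|\mathcal P|\le n^6(n^2(n+1))^r$.
\end{proof}

We call the sets $\{i\}\times P\subset\Omega$ with $i\in[N_T]$ and $P\in\mathcal P$ \emph{containers}. There are at most $e^w$ of them, where $w=CL\log^6Q$. An \emph{atom} is a probability measure on a container whose entries are at most $e^{2h}/n$.

\begin{lemma}\label{lem:atoms}
Let $\MM_1$ be the set of sums $\sum_km_k\alpha_k$ of at most $e^h$ atoms $\alpha_k$ with $m_k\ge0$ and $\sum_km_k\le1$. Then $\gamma(V_{\MM_1})^2\lesssim h^2w$.
\end{lemma}

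\begin{proof}
Let $\Omega'$ be a union of at most $e^h$ containers. Then $|\Omega'|\le e^{2h}n$. By \eqref{eq:generic} there are sets $\NN_l(\Omega')$ with $\log|\NN_l(\Omega')|\le2^l$ and
\begin{equation}\label{eq:local}
 \sum_l2^l\dist(V_\nu,\NN_l(\Omega'))^2\lesssim hL\qquad\text{for all }\nu\in\MM(\Omega',e^{2h}/n).
\end{equation}
Put $T_l=\lfloor\min\{2^l/w,e^h\}\rfloor$. Let $\NN_l$ be the union of $\{0\}$ and all $\NN_l(\Omega')$, where $\Omega'$ is a union of $T_l$ containers, with repetitions allowed. Then $\log|\NN_l|\lesssim2^l$. Fix $\mu=\sum_km_k\alpha_k\in\MM_1$. We estimate $\sum_l2^l\dist(V_\mu,\NN_l)^2$ in three ranges.

The levels with $2^l<w$ contribute $O(w)$, because $\|V_\mu\|\le1$. The levels with $2^l\ge we^h$ contribute $O(hL)$, by \eqref{eq:local} for one set $\Omega'$ that supports $\mu$.

There remain $O(h)$ levels, on which $T_l\ge2^l/(2w)$. An atom $\alpha$ satisfies $\|V_\alpha\|\le1$ and $\|V_\alpha\|_F^2\le n\|\alpha\|_\infty\le e^{2h}$. Consequently $\|V_\alpha\|_{S_{2h}}\le e$. Draw $T_l$ independent samples, each equal to $\alpha_k$ with probability $m_k$ and to $0$ with the remaining probability. By (P3) with $q=2h$, some realization $\nu$ of their mean satisfies $\|V_\nu-V_\mu\|^2\lesssim h/T_l$. This $\nu$ is supported on $T_l$ containers and has entries at most $e^{2h}/n$. Applying \eqref{eq:local} to it gives
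\[
 2^l\dist(V_\mu,\NN_l)^2\lesssim2^lh/T_l+hL\lesssim hw .
\]
Adding the three ranges proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:complexity}}
Split the real and imaginary parts of a coefficient vector into their positive and negative parts. By the properties of $\gamma$, it then suffices to bound $\gamma(V_\MM)$ for the set $\MM$ of measures on $\Omega$ with $\|\mu\|_2^2\le R^2/n$. The bound $L\log(en)$ is \eqref{eq:generic} with $\Omega'=\Omega$ and $b=1$.

For the other bound let $\mu\in\MM$. Its entries larger than $Q/n$ have total mass at most $R^2/Q\le1/p$. Remove them. As long as some block of the remaining measure has energy larger than $\kappa$, use Lemma~\ref{lem:large} to remove its restriction to a container of mass at least $e^{-h}$. This process stops after at most $e^h$ steps. Each piece removed in this way is a multiple of an atom, since $e^hQ\le e^{2h}$. What remains belongs to $\MM_0$. Thus
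\[
 \MM\subset p^{-1}\MM(\Omega,1)+\MM_1+\MM_0 .
\]
By \eqref{eq:generic} and Lemmas~\ref{lem:small} and~\ref{lem:atoms},
\[
 \gamma(V_\MM)^2\lesssim p^{-2}L\log(en)+h^2w+L+\log Q\lesssim L\log^{18}(Q)(\log\log Q)^2\lesssim L\log^{19}Q .
\]
Finally, $\log Q\lesssim\log(eRL)$. \qed

\section*{Appendix}
\appendix

\section{Proof of Lemma \ref{lem:moments}}\label{app:moments}
Tropp \cite{Tro} and Bandeira, Boedihardjo and van Handel \cite{BBH} showed that the noncommutative Khintchine inequality improves when crossing pairings are small. Estimate \eqref{eq:tensor} below is a variant of the crossing bound in \cite{BBH}. For two crossing pairs it only gives the bound $Q_0$, which is not small. We therefore expand to a higher order, where the energy can be used.

Let $X$ be the matrix in the lemma and $H=(X+X^*)/\sqrt2$. The matrix $(X-X^*)/(\imath\sqrt2)$ has the same law as $H$, so it suffices to show
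\[
 m_{2p}\le8^p,\qquad\text{where }m_q=\E\,\ntr H^q .
\]
Replacing $\mu_\lambda$ by $(\mu_\lambda+\mu_{-\lambda})/2$ preserves the hypotheses and the law of $H$. We thus assume that $\mu$ is symmetric. Then
\begin{equation}\label{eq:cov}
 \E\,H\otimes H=\sum_\lambda\mu_\lambda\pi_\lambda\otimes\pi_\lambda^*=\sum_\lambda\mu_\lambda\pi_\lambda^*\otimes\pi_\lambda .
\end{equation}
Note that $n\|\mu\|_2^2\le Q_0$. Put $\theta=2Q_0\kappa_0^{1/4}$.

\subsubsection*{Words with three letters}
Consider a word in which every letter occurs twice. An \emph{evaluation} of the word is a matrix obtained as follows. Replace the two occurrences of each letter $a$ by $\pi_a$ and $\pi_a^*$. Insert fixed matrices of norm at most one between the letters and at both ends. Then average over the letters independently with respect to $\mu$. By \eqref{eq:cov} it does not matter which occurrence carries the adjoint. We claim:
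\begin{equation}\label{eq:words}
 \text{every evaluation of $abcabc$ or $acbabc$ has norm at most $\theta$.}
\end{equation}

For functions $\alpha,\alpha'$ on $G$ and any finite family of matrices $D_b,E_b,F_b$,
\begin{equation}\label{eq:tensor}
 \Big\|\sum_{a,c}\alpha_a\alpha'_c\sum_b\pi_aD_b\pi_cE_b\pi_a^*F_b\pi_c^*\Big\|\le n\|\alpha\|_2\|\alpha'\|_2\Big\|\sum_bD_b\otimes E_b^T\otimes F_b\Big\| .
\end{equation}
Indeed, testing the matrix on the left against unit vectors $y,z$ gives $t^T(\sum_bD_b\otimes E_b^T\otimes F_b)t'$, where
\[
 t_{ijk}=\sum_a\alpha_a(y^*\pi_a)_i(\pi_a^*)_{jk},\qquad t'_{ijk}=\sum_c\alpha'_c(\pi_c)_{ij}(\pi_c^*z)_k .
\]
Orthogonality of the $\pi_\lambda$ gives $\|t\|_2^2=n\|\alpha\|_2^2$ and $\|t'\|_2^2=n\|\alpha'\|_2^2$.

For the word $abcabc$, estimate \eqref{eq:tensor} gives the bound $Q_0\|W\|$, where $W=\sum_b\mu_b\pi_b\otimes\pi_b^*$. The matrix $W$ commutes with the unitaries $T_1\otimes T_1$ and $M_1\otimes M_1$, whose group commutator is the scalar $e^{\pm4\pi\imath/n}$. Both unitaries preserve the top eigenspace of $W^*W$. Taking determinants there shows that its dimension $k$ satisfies $e^{4\pi\imath k/n}=1$, so $k\ge n/2$. Expanding $W^*W$ in the orthogonal matrices $\pi_\nu\otimes\pi_{-\nu}$, we get
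\[
 \tfrac n2\|W\|^4\le\|W^*W\|_F^2\le n^2\|\mu*\mu\|_2^2\le n\kappa_0 .
\]
Hence $Q_0\|W\|\le\theta$.

For the word $acbabc$, split the weight of the letter $b$ as $\mu=\mu'+\mu''$. Here $\widehat{\mu'}$ is the restriction of $\widehat\mu$ to the set where $|\widehat\mu|>\kappa_0^{1/4}$. The matrix $\sum_b\mu''_b\pi_b^T\otimes\pi_b^*$ represents the map $Y\mapsto\sum_b\mu''_b\pi_b^*Y\pi_b$. This map is diagonal in the basis $(\pi_\nu)$ and has norm $\|\widehat{\mu''}\|_\infty\le\kappa_0^{1/4}$. By \eqref{eq:tensor}, the part $\mu''$ contributes at most $Q_0\kappa_0^{1/4}$. For $\mu'$, Parseval's identity gives
\[
 n\|\mu'\|_2^2=\frac1n\sum_{|\widehat\mu(\nu)|>\kappa_0^{1/4}}|\widehat\mu(\nu)|^2\le\kappa_0^{1/2}.
\]
Fix $c$ and apply \eqref{eq:tensor}, with a one-element family, to the remaining word $abab$ with weights $\mu$ and $\mu'$. This gives the bound $n\|\mu\|_2\|\mu'\|_2\le Q_0^{1/2}\kappa_0^{1/4}$, which survives averaging over $c$. This proves \eqref{eq:words}.

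\subsubsection*{Words with four letters}
Now take a cyclic word in which each of the two arcs between the occurrences of $a$ contains each of three further letters once. Cut it anywhere. The result has the form $u\,a\,v\,a\,u'$, where $v$ contains each of the three letters once, and so do $u$ and $u'$ together. Two of these letters lie both in $u$ or both in $u'$. Taking adjoints if necessary, we may assume that they lie in $u'$. Fix the value of the third letter. Up to renaming, the remaining word is one of those in \eqref{eq:words}. So every evaluation of the cut word has norm at most $\theta$.

Insert matrices $D_1,\dots,D_8$ into the gaps of the cyclic word, average over the letters, and denote the trace by $\Lambda(D_1,\dots,D_8)$. We have just shown that $|\Lambda|\le\theta\|D_i\|_{S_1}\prod_{j\ne i}\|D_j\|$ for each $i$. Multilinear complex interpolation of Schatten classes gives
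\begin{equation}\label{eq:interp}
 |\Lambda(D_1,\dots,D_8)|\le\theta\prod_{i=1}^8\|D_i\|_{S_{q_i}}\qquad\text{whenever }q_i\ge1\text{ and }\sum_i1/q_i=1 .
\end{equation}

\subsubsection*{The moment recursion}
Let $\Phi(Y)=\sum_a\mu_a\pi_aY\pi_a^*$. Let $H'$ be an independent copy of $H$, and put $H_t=tH+\sqrt{1-t^2}H'$ for $t\in[0,1]$. Wick's formula gives
\[
 m_{2p}=\sum_{q+r=2p-2}F_{q,r}(1),\qquad F_{q,r}(t)=\E\,\ntr\big(\Phi(H^q)H_t^r\big).
\]
Fix $q,r$ and write $F=F_{q,r}$. In the Wick expansion of $F(t)$, each pair joining $H^q$ to $H_t^r$ carries a factor $t$. Hence $F$ is a polynomial, and $F^{(j)}(t)$ is a sum of at most $(qr)^j\le p^{2j}$ terms. In each term, $j$ factors of $H^q$ are replaced by $\pi_{\lambda_1},\dots,\pi_{\lambda_j}$, and $j$ factors of $H_t^r$ are replaced by their adjoints in some order. The $\lambda_i$ are then averaged with respect to $\mu$. We will use that $m_{2p}\ge m_2^p=1$.

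The law of $H$ is invariant under conjugation by every $\pi_a$. Thus $\E H^q$ commutes with all matrices, so $\E H^q=m_q\Id$ and $F(0)=m_qm_r$.

Next let $j\in\{1,2\}$ and $t=0$. Fix $\lambda_1,\dots,\lambda_j$, and let $Y$ and $Y'$ be the expectations of the two modified powers. The same invariance gives $\pi_aY\pi_a^*=\chi(a,\sum_i\lambda_i)Y$, so $\Phi(Y)=\widehat\mu(\sum_i\lambda_i)Y$. H\"older's inequality gives $|\ntr(YY')|\le m_{2p}$. Moreover, for every $\nu\in G$,
\[
 \sum_\lambda\mu_\lambda|\widehat\mu(\lambda+\nu)|\le\Big(\frac{Q_0}n\sum_\lambda|\widehat\mu(\lambda)|^4\Big)^{1/4}\le\theta .
\]
Therefore $|F^{(j)}(0)|\le p^{2j}\theta m_{2p}$.

Finally, each term of $F'''(t)$ has the form $n^{-1}\E\Lambda(D_1,\dots,D_8)$. Here $D_i$ is the $k_i$th power of $H$ or of $H_t$, and $\sum_ik_i=2p-8$. Apply \eqref{eq:interp} with $q_i=2p/(k_i+1)$, and then H\"older's inequality. Since $k_iq_i\le2p$ and $H_t$ has the law of $H$, the term is at most $\theta\prod_im_{2p}^{k_i/(2p)}\le\theta m_{2p}$ in modulus.

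Taylor's formula now gives $|F(1)-m_qm_r|\le2p^6\theta m_{2p}$. There are fewer than $2p$ pairs $(q,r)$, odd moments vanish, and $4p^7\theta\le1/2$ by hypothesis. Hence
\[
 m_{2p}\le2\sum_{i+j=p-1}m_{2i}m_{2j}.
\]
The hypothesis also holds for all smaller values of $p$, so the same inequality holds for them. Comparison with the recursion for the Catalan numbers yields $m_{2p}\le2^p\frac1{p+1}\binom{2p}p\le8^p$. \qed

\section{Tools from probability theory}\label{app:tools}
Let $g$ be a standard complex Gaussian vector. For (P1) and (P2) see \cite[Chaps.~7 and~8]{FR}.

\begin{itemize}
\item[(P1)] \emph{Gaussian concentration.} If $f$ is real-valued and $1$-Lipschitz, then $\P(f(g)\ge\E f(g)+u)\le e^{-u^2}$ for $u\ge0$.
\item[(P2)] \emph{Bernstein's inequality}, after diagonalization. For a Hermitian matrix $E$ and $u>0$,
\[
 \P\big(|g^*Eg-\tr E|>C(\sqrt u\|E\|_F+u\|E\|)\big)\le2e^{-u}.
\]
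\item[(P3)] For independent centered random matrices $Y_j$ and $q\ge2$,
\[
 \Big(\E\Big\|\sum_jY_j\Big\|_{S_q}^q\Big)^{1/q}\lesssim\sqrt q\,\Big(\sum_j\big(\E\|Y_j\|_{S_q}^q\big)^{2/q}\Big)^{1/2}.
\]
This follows from symmetrization, the noncommutative Khintchine inequality \cite{LP}, and the triangle inequalities in $S_{q/2}$ and $L_{q/2}$.
\item[(P4)] Suppose that for each $l\ge0$ we are given at most $\exp(C2^l)$ random variables $Y$, each satisfying $\P(Y>Cu)\le2\exp(-u2^l)$ for all $u\ge1$. Then the supremum $\xi$ of all their positive parts satisfies $\E\xi\lesssim1$. Indeed, $\P(\xi>Cu)\le2\sum_l\exp((C-u)2^l)$, which is integrable over $u\ge C+1$.
\end{itemize}

\end{document}
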